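\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\A{\mathcal{A}}
\def\U{\mathcal{U}}
\def\S{\Sigma}
\def\G{\Gamma}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathsf{Q}}
\def\M{\mathbb{M}}
\def\PP{\overline{\mathcal{P}}}
\def\y{\hat{y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title[Complete intersections and local acyclicity]{Locally acyclic cluster algebras: complete intersections and surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muller proved that locally acyclic cluster algebras are locally complete intersections, and that surfaces with two marked points on the boundary give locally acyclic cluster algebras. This paper sharpens both statements. Every cluster algebra for which the Banff algorithm succeeds is shown to be a global complete intersection over $\Z$. In full rank, this and Muller's regularity theorem hold for the upper cluster algebras of a larger class of quivers, which contains the class $\mathcal{P}$ of Kontsevich and Soibelman and is closed under taking subquivers. Over $\C$, a cover by acyclic charts is not enough to give a complete intersection.

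We also prove that a connected marked surface gives a locally acyclic cluster algebra if and only if its boundary is non-empty. This includes the surfaces with a single marked point on the boundary and no punctures, for which the opposite had been asserted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Locally acyclic cluster algebras}

An ice quiver $\Q$ with $n$ vertices determines a cluster algebra $\A$ and an upper cluster algebra $\U\supseteq\A$. When the mutable part of $\Q$ is acyclic, Berenstein, Fomin and Zelevinsky \cite{BFZ05} gave a presentation of $\A$ with $n$ more generators than relations.

In \cite{Mul13}, Muller called $\A$ \emph{locally acyclic} if $\Spec\A$ is covered by finitely many acyclic cluster charts. His main theorem is that such an algebra equals $\U$, is finitely generated, integrally closed and locally a complete intersection, and is regular over $\mathbb{Q}$ when $\Q$ has full rank \cite[Theorems 4.1, 4.2, 7.7]{Mul13}. The covers in that paper are produced by the \emph{Banff algorithm}, and their main application is to marked surfaces.

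\subsection{Complete intersections}

A cover only yields local information, so it does not recover a presentation of the kind known in the acyclic case. We will call a domain of relative dimension $n$ over $\Z$ a \textbf{complete intersection} if it has the form
\[ \Z[z_1,\dots,z_N]/\langle f_1,\dots,f_{N-n}\rangle, \]
and similarly over $\C$.\footnote{The definition in \cite{Mul13} allows any regular ring in place of the polynomial ring, and is weaker.} We obtain such presentations by removing arrows from the quiver, where the Banff algorithm would freeze vertices. The quivers which can be handled in this way are called \emph{dismantlable} (Definition \ref{defn: dis}).

\begin{thm*}[\textbf{\ref{thm: CI}}]
Let $\Q$ be an ice quiver whose mutable part is dismantlable.
\begin{enumerate}
\item If $\A$ is locally acyclic, then $\A$ is a complete intersection.
\item If $\Q$ has full rank, then $\U$ is a complete intersection and $\mathbb{Q}\otimes\U$ is regular.
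\item If $\Q$ has really full rank, then $\U$ is smooth over $\Z$ and $K_0(\U)=\Z$.
\end{enumerate}
\end{thm*}

Parts (2) and (3) do not assume local acyclicity. Let $\PP$ be the smallest class of quivers which contains the one-vertex quiver and is closed under mutations, triangular extensions and full subquivers. Without the last operation, this is the class $\mathcal{P}$ of \cite{KS08}.

\begin{thm*}[\textbf{\ref{thm: P}}]
Every Banff quiver is in $\PP$, and every quiver in $\PP$ is dismantlable.
\end{thm*}

So whenever the Banff algorithm succeeds, the word `locally' can be removed from Muller's conclusion. This applies to all the locally acyclic examples of \cite{Mul13}, and to Grassmannians \cite{MS16}, with arbitrary frozen variables.

The closest earlier work is that of Hlavinka \cite{Hla26} on the vanishing of Chow groups of sink-recurrent cluster varieties of really full rank; see also \cite{LL26} for vector bundles on cluster varieties. Over a field, such vanishing gives $K_0=\Z$. Sink-recurrent quivers \cite{GLSS} lie in $\mathcal{P}$, whereas $\PP$ also contains connected quivers with no sink or source anywhere in their mutation class (Section \ref{section: torus}).

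\subsection{Marked surfaces}

Muller proved local acyclicity for surfaces which include into a disc or have at least two boundary marked points in each component \cite[Theorems 10.5, 10.6]{Mul13}. The exact range is the following.

\begin{thm*}[\textbf{\ref{thm: surfaces}}]
A cluster algebra of a marked surface $(\S,\M)$, with any frozen variables, is locally acyclic if and only if every component of $\S$ has non-empty boundary. In that case it is a complete intersection.
\end{thm*}

This contradicts \cite[Theorem 10.10]{Mul13}, which states that local acyclicity fails when $|\M|=1$, and which has been relied on since (e.g.\ \cite[Remark 4.20]{Lad13}). The error is in \cite[Theorem 8.3]{Mul13}, where a homomorphism out of $\A$ is constructed by checking only the exchange relations. Section \ref{section: torus} gives a further relation which rules this map out and can be verified by hand. Since the treatment of closed surfaces in \cite{Mul13} depends on the same step, we prove that case afresh.

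For bordered surfaces with $|\M|=1$, the equality $\A=\U$ is due to Canakci, Lee and Schiffler \cite{CLS15}; it is recovered here without being used. In genus one, local acyclicity also follows by combining their theorem with \cite[Proposition 7.2.2]{MM15}. The case of one boundary marked point, positive genus and some punctures was left open in \cite[Remark 10.11]{Mul13}. It is addressed in \cite[Section 5]{CLS15} (see also \cite[Proposition 2.24]{Li25}), but that argument does not treat the freezing which leads back to $|\M|=1$.

\subsection{The limits of these results}

One would like to drop dismantlability from Theorem \ref{thm: CI}(1). Over the complex numbers, this is impossible.

\begin{thm*}[\textbf{\ref{thm: spheres}}]
Let $\A$ be the coefficient-free cluster algebra of the sphere with an odd number $p\geq5$ of punctures.
\begin{enumerate}
\item Acyclic cluster charts cover $\Spec\A[\frac12]$, but not $\Spec\A$.
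\item Every non-negative map $\A\to\R$ is positive.
\item If $p$ is large enough, $\C\otimes\A$ is not a complete intersection.
\end{enumerate}
\end{thm*}

Parts (1) and (2) give a negative answer to \cite[Question 8.10]{Mul13}. Two problems are not settled here. We do not know whether every cluster algebra which is locally acyclic over $\Z$ is a complete intersection. We also do not know whether $\A=\U$ for all quivers in $\PP$, which would imply \cite[Conjecture 4.7]{BM20}.

\subsection{The structure of the paper}
\begin{enumerate}
\setcounter{enumi}{1}
\item \textbf{Preliminaries.} Notation and quoted results.
\item \textbf{Dismantlable quivers.} Arrows between relatively prime cluster variables can be removed after a smooth extension of rings.
\item \textbf{Triangular extensions.} These supply such arrows.
\item \textbf{Complete intersections.} The presentations are constructed.
\item \textbf{Marked surfaces and local acyclicity.} The classification is proved.
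\item \textbf{Examples and non-examples.} The bordered torus, finite mutation type, and punctured spheres.
\end{enumerate}

\section{Preliminaries}

We keep the conventions of \cite{Mul13}. Cluster algebras are skew-symmetric, of geometric type and defined over $\Z$, and frozen variables are inverted. Elements of a ring are \textbf{relatively prime} if they generate the unit ideal.

\subsection{Seeds}

Let $\Q$ be an ice quiver with cluster $x_1,\dots,x_n$, whose mutable part $\G$ has vertices $1,\dots,m$. It has \textbf{full rank} if the first $m$ rows of the matrix $(\Q_{ij})$ are linearly independent, and \textbf{really full rank} if they are part of a basis of $\Z^n$. For $i\leq m$, put
\[ \y_i:=\prod_j x_j^{\Q_{ij}}. \]
The \textbf{separation formula} \cite[Corollary 6.3]{FZ07} says that each cluster variable is $x^gF(\y)$ times a Laurent monomial in the frozen variables. Here the vector $g\in\Z^m$ and the polynomial $F$ depend only on $\G$ and the sequence of mutations.

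\subsection{Local acyclicity}

A \textbf{covering pair} in $\G$ is a pair of vertices joined by an arrow which lies in no bi-infinite directed path. The quiver $\G$ is \textbf{Banff} if it is mutation equivalent either to an acyclic quiver, or to a quiver with a covering pair such that deleting either member of the pair leaves a Banff quiver.

\begin{thm}\label{thm: known}\
\begin{enumerate}
\item \cite[Corollary 1.21]{BFZ05} The cluster algebra of an acyclic seed is presented, over the Laurent ring of the frozen variables, by the mutable variables, their mutations, and the $m$ exchange relations.
\item \cite[Lemma 3.4, Theorem 4.1]{Mul13}, \cite{Mul14} Let $f$ be the product of some variables of a cluster. If the freezing at these variables is locally acyclic, then it equals $\A[f^{-1}]=\U[f^{-1}]$.
\item \cite[Lemma 5.3, Theorem 5.5]{Mul13} The variables of a covering pair are relatively prime in $\A$. If $\G$ is Banff, then $\A$ is locally acyclic.
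\end{enumerate}
\end{thm}

Thus $\A$ is locally acyclic exactly when the products $f$ which give acyclic freezings generate the unit ideal of $\A$. We call $\G$ \textbf{universally locally acyclic} if this holds for every ice quiver with mutable part $\G$.

\begin{lemma}\label{lemma: glue}\
\begin{enumerate}
\item Let $a_1,\dots,a_k$ be relatively prime cluster variables in $\A$. If each $a_i$ lies in a seed whose freezing at $a_i$ is locally acyclic, then $\A$ is locally acyclic.
\item A disjoint union of universally locally acyclic quivers is universally locally acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the freezings are the rings $\A[a_i^{-1}]$, and their acyclic charts together cover $\Spec\A$. In (2), the two parts mutate independently. If $\{f_\alpha\}$ and $\{f'_\beta\}$ give acyclic covers for the two parts, then $\{f_\alpha f'_\beta\}$ gives one for their union.
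\end{proof}

\subsection{Upper bounds}

Let $L_i$ be the Laurent ring in all the initial variables other than $x_i$. If $\Q$ has full rank and $m\geq1$, then by \cite[Corollary 1.9, Lemma 4.1]{BFZ05},
\begin{equation}\label{eq: bound}
\U=\bigcap_{i=1}^m R_i,\qquad R_i:=L_i\left[x_i,\frac{1+\y_i}{x_i}\right].
\end{equation}
Note that $R_i$ contains every Laurent polynomial with no negative power of $x_i$.

Write $\U_\G$ for the upper cluster algebra of $\G$ with principal coefficients. It has frozen variables $y_1,\dots,y_m$, and $\y_i=y_i\prod_{j\leq m}x_j^{\G_{ij}}$.

\begin{lemma}\label{lemma: basic}
If $\G'$ is a mutation of $\G$, then $\U_{\G'}\simeq\U_\G$. For each vertex $j$, the ring $\U_\G[x_j^{-1}]$ is a Laurent ring in two variables over $\U_{\G-j}$.
\end{lemma}
\begin{proof}
After one mutation, the frozen parts of the $\y_i$ are again a basis for the group of monomials in $y$. So \eqref{eq: bound}, applied to the mutated seed, gives the first claim.

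Any element of $\bigcap_{i\neq j}R_i$ is moved into $R_j$ by a power of $x_j$, which is a unit in each other $R_i$. Hence $\U_\G[x_j^{-1}]=\bigcap_{i\neq j}R_i$. This is $\U_{\G-j}[x_j^{\pm1},y_j^{\pm1}]$, with the monomials $y_ix_j^{\G_{ij}}$ as principal coefficients.
\end{proof}

\section{Dismantlable quivers}

\subsection{Changing the arrows between two vertices}

Fix distinct vertices $a$ and $b$ of $\G$. For a domain $R$ containing $x_a$ and $x_b$, and new variables $s,t$, put
\[ u:=x_b+sx_a,\qquad v:=x_a+tx_b,\qquad R^\sharp:=R[s,t][u^{-1},v^{-1}]. \]
This extension forgets the arrows between $a$ and $b$. The construction is in the spirit of Danielewski's fiber product trick (see \cite{Fie94}).

\begin{lemma}\label{lemma: sharp}
If $\G$ and $\G^\circ$ differ only in the arrows between $a$ and $b$, then $\U_\G^\sharp\simeq\U_{\G^\circ}^\sharp$.
\end{lemma}
\begin{proof}
Let $r=\G_{ab}-\G^\circ_{ab}$. Realize both rings in $\mathbb{Q}(x,y,s,t)$, using the same $x,s,t$, and taking the principal coefficients of $\G^\circ$ to be
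\[ y_a^\circ:=y_au^r,\qquad y_b^\circ:=y_bv^{-r},\qquad y_i^\circ:=y_i\quad(i\neq a,b). \]
Polynomial extension and localization commute with finite intersections, so \eqref{eq: bound} gives
\[ \U_\G^\sharp=\bigcap_i S_i\left[\frac{1+\y_i}{x_i}\right],\qquad S_i:=L_i[x_i,s,t,u^{-1},v^{-1}]. \]
As $u$ and $v$ are units of $S_i$, this ring is unchanged when $y$ is replaced by $y^\circ$. So the same formula, with $\y_i^\circ$ in place of $\y_i$, describes $\U_{\G^\circ}^\sharp$. It remains to see that $\y_i^\circ\equiv\y_i$ modulo $x_iS_i$. The two are equal for $i\neq a,b$, while
\[ \y_a^\circ=\y_a\,(u/x_b)^r,\qquad \y_b^\circ=\y_b\,(v/x_a)^{-r}. \]
Here $u/x_b$ is a unit of $S_a$ congruent to $1$ modulo $x_a$, and $v/x_a$ is a unit of $S_b$ congruent to $1$ modulo $x_b$.
\end{proof}

When $x_a$ and $x_b$ are relatively prime, little else is forgotten. Throughout, `smooth' includes `finitely generated'.

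\begin{lemma}\label{lemma: descent}
Suppose that $x_a$ and $x_b$ are relatively prime in $R$. If $R^\sharp$ is smooth over $\Z$, then so is $R$, and $K_0(R)\simeq K_0(R^\sharp)$.
\end{lemma}
\begin{proof}
Over each residue field of $R$, the elements $u$ and $v$ are non-zero polynomials. So $\Spec R^\sharp\to\Spec R$ is smooth and surjective. Finite presentation and smoothness over $\Z$ descend along such a map \cite[17.7.5, 17.7.7]{EGA}. In particular $R$ is regular, so $K_0$ may be computed with coherent sheaves, and $K_0(R)=K_0(R[s])$.

Since $x_a$ and $u$ are relatively prime, $x_a$ is a unit modulo $u$, and $R[s]/\langle u\rangle=R[x_a^{-1}]$. Let $\iota$ be the corresponding closed embedding. The localization sequence is
\[ K_0(R[x_a^{-1}])\xrightarrow{\ \iota_*\ }K_0(R[s])\longrightarrow K_0(R[s,u^{-1}])\longrightarrow0. \]
Every class on $R[x_a^{-1}]$ is restricted from $R$, and so has the form $\iota^*\xi$. But $\iota_*\iota^*\xi=\xi\cdot[R[s]/\langle u\rangle]=0$. Therefore $K_0(R)\simeq K_0(R[s,u^{-1}])$. Now repeat the argument with $t$ and $v$.
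\end{proof}

\subsection{Dismantlable quivers}

\begin{defn}\label{defn: dis}
The \textbf{dismantlable} quivers form the smallest class which contains the quivers without arrows and has the following properties.
\begin{enumerate}
\item It is closed under mutation and under deleting vertices.
\item Suppose that $\G$ and $\G^\circ$ differ only in the arrows between $a$ and $b$, and that $x_a,x_b$ are relatively prime in $\U_\G$. If $\G^\circ$ is in the class, then so is $\G$.
\end{enumerate}
\end{defn}

Since $\U_\G\subseteq\U_{\G\sqcup\G'}$, these operations remain valid in the presence of additional components. So a disjoint union of dismantlable quivers is dismantlable.

\begin{thm}\label{thm: principal}
If $\G$ is dismantlable, then $\U_\G$ is smooth over $\Z$ and $K_0(\U_\G)=\Z$.
\end{thm}
\begin{proof}
Among domains, the property of being smooth over $\Z$ with $K_0=\Z$ is preserved by adjoining a variable and by inverting a non-zero element. It also passes from $R[z^{\pm1}]$ to $R$, by descent and because $R$ is a retract.

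If $\G$ has no arrows, then $y_i=x_ix_i'-1$, and $\U_\G$ is the polynomial ring in the $x_i$ and $x_i'$ with the $y_i$ inverted. The operations in (1) preserve the property by Lemma \ref{lemma: basic}. In (2), the property passes from $\U_{\G^\circ}$ to $\U_{\G^\circ}^\sharp$, which is $\U_\G^\sharp$ by Lemma \ref{lemma: sharp}. It then passes to $\U_\G$ by Lemma \ref{lemma: descent}.
\end{proof}

\section{Triangular extensions}

A quiver $\G$ is a \textbf{triangular extension} of full subquivers $\G_1$ and $\G_2$ if these partition its vertices and there is no arrow from $\G_2$ to $\G_1$. An arrow from $\G_1$ to $\G_2$ can lie in a bi-infinite path, so its ends need not be a covering pair. We use reddening sequences to show that they are nevertheless relatively prime in $\U_\G$.

\subsection{Reddening sequences}

A \textbf{reddening sequence} is a sequence of mutations which ends at a cluster whose $g$-vectors are $-e_1,\dots,-e_m$, in some order. The existence of such a sequence is preserved by mutation and by passing to full subquivers \cite{Mul16}, and by triangular extension \cite[Theorem 4.5, Remark 4.6]{CL19}. Hence every quiver in $\PP$ has one. The following fact is standard.

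\begin{lemma}\label{lemma: red}
If $\G$ has a reddening sequence and $a$ is a vertex, then $\U_\G$ contains an element $x_a^{-1}F(\y)$ with $F\in1+\y_a\Z[\y]$.
\end{lemma}
\begin{proof}
Take the cluster variable with $g$-vector $-e_a$. By the wall-crossing description of cluster variables \cite[Sections 2--4]{GHKK}, it is obtained from $x_a^{-1}$ by finitely many automorphisms which fix the $y_i$ and have the form
\[ x^e\mapsto x^e(1+\y^c)^{\pm c\cdot e},\qquad 0\neq c\in\Z_{\geq0}^m. \]
Each of these preserves the ideal $\y_a\Z[[\y]]$. It either fixes $x_a$, or else $c_a>0$ and $\y^c$ is in this ideal. So each preserves the set $x_a^{-1}(1+\y_a\Z[[\y]])$.
\end{proof}

\subsection{Relatively prime pairs}

\begin{lemma}\label{lemma: triangular}
Let $\G$ be a triangular extension of $\G_1$ and $\G_2$, where $\G_1$ has a reddening sequence. If there is an arrow from $a\in\G_1$ to $b\in\G_2$, then $x_a$ and $x_b$ are relatively prime in $\U_\G$.
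\end{lemma}
\begin{proof}
Let $F$ be the polynomial given by Lemma \ref{lemma: red} for $\G_1$. Evaluate it at the monomials $\y_i$ of $\G$, for $i\in\G_1$, and put $\theta=x_a^{-1}F(\y)$. This only multiplies the coefficients $y_i$ by monomials in the variables of $\G_2$, so $\theta\in R_i$ for all $i\in\G_1$. These $\y_i$ contain no negative power of any $x_j$ with $j\in\G_2$, so $\theta\in R_j$ as well. Thus $\theta\in\U_\G$.

Put $\eta=(x_a\theta-1)/x_b$. It lies in $R_i$ for $i\neq b$, where $x_b$ is a unit. Every term of $F-1$ is divisible by $\y_a$, which contains a positive power of $x_b$. So $\eta\in R_b$ too, and $1=x_a\theta-x_b\eta$ in $\U_\G$.
\end{proof}

\begin{thm}\label{thm: P}
Every Banff quiver is in $\PP$, and every quiver in $\PP$ is dismantlable.
\end{thm}
\begin{proof}
The first claim is an argument of the kind used in \cite{BM20}. Acyclic quivers are iterated triangular extensions of points. Suppose that $a\to b$ is a covering pair in $\G$, with $\G-a$ and $\G-b$ in $\PP$. Let $\G_2$ consist of $b$ and the vertices reachable from it, and let $\G_1$ be the rest. The arrow lies in no cycle, so $a\in\G_1$. Then $\G$ is a triangular extension of $\G_1\subseteq\G-b$ and $\G_2\subseteq\G-a$, and so $\G\in\PP$.

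For the second claim, it suffices to treat a triangular extension of dismantlable quivers $\G_1,\G_2\in\PP$. Start from their disjoint union, and add the connecting arrows one at a time. By Lemma \ref{lemma: triangular}, each step is allowed by Definition \ref{defn: dis}(2).
\end{proof}

\section{Complete intersections}

We begin with a well-known argument.

\begin{lemma}\label{lemma: CI}
A domain $R$ which is smooth over $\Z$ and has $K_0(R)=\Z$ is a complete intersection.
\end{lemma}
\begin{proof}
Let $d$ be the relative dimension, and write $R=\Z[z_1,\dots,z_N]/I$. The module $I/I^2$ is projective of rank $N-d$, and so it is stably free. A new variable mapping to zero adds a free summand to it, so we may assume it is free. Lift a basis to $f_1,\dots,f_{N-d}\in I$. By Nakayama's lemma, there is some $h\in1+I$ with $hI\subseteq\langle f_1,\dots,f_{N-d}\rangle$. Then
\[ R=\Z[z_1,\dots,z_N,w]/\langle f_1,\dots,f_{N-d},\,wh-1\rangle.\qedhere \]
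\end{proof}

\begin{thm}\label{thm: CI}
Let $\Q$ be an ice quiver whose mutable part $\G$ is dismantlable.
\begin{enumerate}
\item If $\A$ is locally acyclic, then $\A$ is a complete intersection.
\item If $\Q$ has full rank, then $\U$ is a complete intersection and $\mathbb{Q}\otimes\U$ is regular.
\item If $\Q$ has really full rank, then $\U$ is smooth over $\Z$ and $K_0(\U)=\Z$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Lambda$ be the Laurent ring of the $n-m$ frozen variables of $\Q$, and let $\nu_i:=\prod_{j>m}x_j^{\Q_{ij}}\in\Lambda$. Define
\[ V:=(\U_\G\otimes\Lambda)/\langle y_1-\nu_1,\dots,y_m-\nu_m\rangle. \]
By Theorem \ref{thm: principal} and Lemma \ref{lemma: CI}, $\U_\G$ has a presentation with $2m$ more generators than relations. So $V$ has one with $2m+(n-m)-m=n$ more generators than relations.

By the separation formula, the substitution $y_i\mapsto\nu_i$ takes each cluster variable with principal coefficients to the corresponding cluster variable of $\Q$, times a unit of $\Lambda$. It therefore defines a homomorphism $V\to\U$ whose image contains $\A$.

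(1) Here $\A=\U$, so $\Spec\A\to\Spec V$ is a closed embedding. Let $\A[f^{-1}]$ be an acyclic chart, and let $\tilde f\in\U_\G$ be the corresponding product of cluster variables. By Theorem \ref{thm: known}(2), $\U_\G[\tilde f^{-1}]$ is an acyclic cluster algebra. Its presentation from Theorem \ref{thm: known}(1) specializes to that of $\A[f^{-1}]$, up to rescaling the generators by units. Hence $V[\tilde f^{-1}]\simeq\A[f^{-1}]$. These charts cover $\Spec\A$, so the embedding is also open. Thus $\A=V[e^{-1}]$ for an idempotent $e$, which adds one generator and one relation.

(2) Take new variables $\tau_1,\dots,\tau_m$, and consider
\begin{equation}\label{eq: base}
\Z[y^{\pm1}]\longrightarrow\Lambda[\tau^{\pm1}],\qquad y_i\mapsto\nu_i\prod_j\tau_j^{\G_{ij}}.
\end{equation}
Full rank says that this map is injective on monomials. So it is flat, and it is smooth after tensoring with $\mathbb{Q}$. It takes the element $\y_i$ of $\U_\G$ to $\nu_i\prod_j(\tau_jx_j)^{\G_{ij}}$, which is the element $\y_i$ of $\Q$ written in the mutable variables $\tau_jx_j$. Flat base change commutes with the intersection \eqref{eq: bound}, and so
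\[ \U_\G\otimes_{\Z[y^{\pm1}]}\Lambda[\tau^{\pm1}]\simeq\U[\tau^{\pm1}]. \]
Setting $\tau=1$ gives $V\simeq\U$. Moreover, $\mathbb{Q}\otimes\U[\tau^{\pm1}]$ is smooth over the regular ring $\mathbb{Q}\otimes\U_\G$, so $\mathbb{Q}\otimes\U$ is regular.

(3) Now \eqref{eq: base} is a Laurent extension. Hence $\U[\tau^{\pm1}]$ is a Laurent ring over $\U_\G$, and Theorem \ref{thm: principal} applies.
\end{proof}

\begin{coro}
Every cluster algebra of a Banff quiver, with any frozen variables, is a complete intersection.
\end{coro}

\section{Marked surfaces and local acyclicity}

\subsection{Marked surfaces}

We use the definitions of \cite{FST08} and \cite[Section 9]{Mul13}, and the following facts.
\begin{itemize}
\item Deleting a vertex from the quiver of a tagged triangulation gives the quiver of the surface cut along that arc \cite[Lemma 9.10]{Mul13}.
\item A connected surface with boundary has a Banff quiver if it has genus zero or at least two boundary marked points. This is what the proofs of \cite[Theorems 10.5, 10.6]{Mul13} establish.
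\item The corank of the quiver is the number of punctures plus the number of boundary components with an even number of marked points \cite[Theorem 14.3]{FST08}.
\end{itemize}

We also need lambda lengths \cite{Pen87}, \cite{FT18}. A choice of positive values for the arcs of a triangulation, with value $1$ on each boundary segment, determines a hyperbolic structure with a horocycle at each marked point. The coefficient-free cluster variable of a plain arc evaluates to its lambda length $\lambda$. Each notch at a puncture $i$ multiplies this by the length $h_i$ of the horocycle at $i$. Four decorated ideal points in cyclic order satisfy the Ptolemy relation
\[ \lambda(AC)\lambda(BD)=\lambda(AB)\lambda(CD)+\lambda(BC)\lambda(AD). \]
An identity between cluster variables which holds for all such structures holds in $\A$. We use the same letter for an arc and its variable.

\subsection{One marked point}

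\begin{lemma}\label{lemma: one}
Let $\S$ be connected of positive genus, with one boundary component, one marked point on it, and no punctures. Then there are non-separating arcs $a,e,p_0,p_1,q_0,q_1$ such that
\begin{equation}\label{eq: unit}
ae-p_0q_1+p_1q_0=1
\end{equation}
in the coefficient-free cluster algebra.
\end{lemma}
\begin{proof}
Let $b$ be the boundary segment and $a$ a non-separating arc. Sliding one end of $a$ along $b$, away from its other end, gives an arc $d$ such that $a,b,d$ bound a triangle $T$. Removing $T$ leaves a connected surface $\S'$ with two boundary circles, $a$ and $d$, each with one marked point. Choose an arc in $\S'$ joining these two points, and lift it to the universal cover of $\S$.

In the lift of $\S'$ containing it, this arc joins a boundary line covering $a$, with consecutive marked points $A_i$, to a boundary line covering $d$, with consecutive marked points $D_j$. On the other side of $A_iA_{i+1}$ is a lift of $T$; call its third vertex $P_i$. Choose the numbering so that $A_iP_i$ covers $b$, $P_iA_{i+1}$ covers $d$, and
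\[ A_0,\ P_0,\ A_1,\ P_1,\ A_2,\ D_0,\ D_1 \]
are in cyclic order. Let $e$, $p_j$ and $q_j$ be the images in $\S$ of $P_0P_1$, $A_0D_j$ and $P_1D_j$. We check that these curves are simple.
\begin{itemize}
\item Each $A_iD_j$ covers an arc of $\S'$, obtained from the chosen one by Dehn twists about the two boundary circles. This accounts for $p_j$.
\item To obtain $q_j$, slide the endpoint of such an arc into the interior of $a$, and continue across $T$ to the corner opposite $a$.
\item To obtain $e$, take a small curve in $\S'$ around the marked point on $a$. Join its two ends to the same corner of $T$ by segments with disjoint interiors.
\end{itemize}
The loop $e$ is freely homotopic to $a$. The loops $p_j$ and $q_j$ cross a closed curve parallel to $a$ exactly once. So all of them are non-zero in homology, and they are non-separating arcs.

Let $\ell=\lambda(A_0P_1)$; this need not be a cluster variable. The Ptolemy relations for $A_0P_0A_1P_1$ and $A_0P_1D_0D_1$ are
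\[ ae=1+d\ell,\qquad p_0q_1=d\ell+p_1q_0. \]
Their difference is \eqref{eq: unit}.
\end{proof}

\begin{prop}\label{prop: one}
The quiver $\G$ of a connected surface with exactly one boundary marked point is universally locally acyclic.
\end{prop}
\begin{proof}
In genus zero the quiver is Banff. Assume that the genus is positive, and induct on the number of punctures.

Suppose there are none, so that the matrix of $\G$ is invertible over $\mathbb{Q}$. Let $\Q$ have mutable part $\G$, with $\Lambda$ and $\nu_i$ as in the proof of Theorem \ref{thm: CI}. After adjoining roots of the frozen variables, we obtain a free extension $\Lambda\subseteq\Lambda'$ containing monomials $\rho_j$ with $\prod_j\rho_j^{\G_{ij}}=\nu_i$. By the separation formula, the substitution $x_j\mapsto\rho_jx_j$ takes each coefficient-free cluster variable to the corresponding variable of $\Q$, times a unit of $\Lambda'$.

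So \eqref{eq: unit} shows that $a,p_0,p_1$ are relatively prime in $\A\otimes_\Lambda\Lambda'$. By faithful flatness, they are relatively prime in $\A$. Cutting along any one of them gives a connected surface with three boundary marked points, whose quiver is Banff. By Lemma \ref{lemma: glue}, $\A$ is locally acyclic.

If there is a puncture, let $\alpha$ be an arc which bounds a once-punctured digon together with the boundary segment. By \cite[Lemma 10.2]{Mul13}, it forms a covering pair with a radius $\beta$ of this digon. Cutting along $\beta$ creates more boundary marked points, and gives a Banff quiver. Cutting along $\alpha$ gives the digon, whose quiver has no arrows, and a surface with one boundary marked point and fewer punctures. Lemma \ref{lemma: glue} completes the induction.
\end{proof}

\subsection{Closed surfaces}

For closed surfaces, there is an obstruction in characteristic two.

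\begin{lemma}\label{lemma: closed}
If $\S$ is closed and connected, there is a homomorphism from the coefficient-free cluster algebra to $\mathbb{F}_2$ which kills every cluster variable.
\end{lemma}
\begin{proof}
We first find a triangulation with no self-folded triangles and an even number of corners at each puncture. In positive genus, start from any triangulation with one puncture. In genus zero, start from two triangles glued along their boundaries. To add a puncture, replace an arc by a digon, and join a new puncture inside it to both corners. This keeps all the numbers even.

Map the Laurent ring of this triangulation to $\mathbb{F}_2[t^{\pm1}]$ by sending every variable to $t$. The variable of a plain arc is homogeneous of degree one, since the Ptolemy relations are homogeneous. So it maps to $0$ or $t$. The length $h_i$ is a sum over the corners at $i$, where a corner with adjacent sides $\alpha,\beta$ and opposite side $\gamma$ contributes $\gamma/\alpha\beta$. So $h_i$ maps to zero, and so does every arc with a notch. Thus $\A$ maps into $\mathbb{F}_2[t]$, and we may set $t=0$.
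\end{proof}

\begin{thm}\label{thm: surfaces}
A cluster algebra $\A$ of a marked surface $(\S,\M)$, with any frozen variables, is locally acyclic if and only if every component of $\S$ has non-empty boundary. In that case it is a complete intersection.
\end{thm}
\begin{proof}
Suppose that every component has boundary. The quiver of each component is Banff or is covered by Proposition \ref{prop: one}, so $\A$ is locally acyclic by Lemma \ref{lemma: glue}. Gluing a triangle to one boundary segment in each component exhibits the quiver as a full subquiver of a disjoint union of Banff quivers. By Theorems \ref{thm: P} and \ref{thm: CI}, $\A$ is a complete intersection.

Now suppose that a component $\S_0$ is closed. Send the frozen variables, and the initial variables of the other components, to $1$. Then Lemma \ref{lemma: closed} gives a prime ideal of $\A$ containing every cluster variable of $\S_0$. An acyclic chart containing this prime cannot freeze any of them, so $\S_0$ would have an acyclic quiver. This quiver has an arrow, because $\S_0$ has infinitely many arcs. The ends of that arrow would be a covering pair, contradicting Theorem \ref{thm: known}(3).
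\end{proof}

\section{Examples and non-examples}

\subsection{The torus with one boundary marked point}\label{section: torus}

This surface has the quiver with arrows $1\to2$, $1\to3$, $2\to3$, $4\to1$, $4\to2$, and two arrows $3\to4$. Mutation at $3$ produces $x_5=(x_4^2+x_1x_2)/x_3$. Mutating at $1$ or $2$, before and after this step, produces
\[ x_1'=\frac{x_2x_3+x_4}{x_1},\quad x_2'=\frac{x_3+x_1x_4}{x_2},\quad x_1''=\frac{x_2x_4+x_5}{x_1},\quad x_2''=\frac{x_4+x_1x_5}{x_2}. \]
Expanding,
\[ x_1'x_2''-x_1''x_2'=\frac{(x_1x_2-1)(x_3x_5-x_4^2)}{x_1x_2}=x_1x_2-1. \]
Hence the cluster variables generate the unit ideal. Every mutation of the quiver is isomorphic to it, and it has no source or sink. So this algebra has no covering pair and is not Banff, yet it is locally acyclic and its quiver is in $\PP$. It is a counterexample to \cite[Lemma 8.2, Theorem 8.3]{Mul13}. Contrary to \cite[Sections 11.3, 11.4]{Mul13}, it is finitely generated, and the freezing considered there is a cluster localization.

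\subsection{Finite mutation type}

\begin{coro}
A cluster algebra whose mutable quiver is connected and mutation-finite is locally acyclic if and only if the quiver does not come from a closed surface and is not of type $X_7$. In that case it is a complete intersection.
\end{coro}
\begin{proof}
By \cite{FeST12}, the quiver has at most two vertices, comes from a surface, or has one of eleven exceptional types. The ten exceptional types other than $X_7$ are Banff; see \cite[Section 1.2]{CLS15}. So only $X_7$ remains, and we may set its frozen variables to $1$.

Its mutation class has two quivers, neither acyclic \cite{DO08}. The first consists of three triangles $c\to a_i\Rightarrow b_i\to c$. Give $c$ degree $2$ and the other vertices degree $1$. Mutation at an outer vertex reproduces this graded quiver. Mutation at $c$ gives the second quiver, with all degrees $1$, in which each outer vertex has two incoming and two outgoing arrows. Mutating at such a vertex leaves all degrees equal to $1$, so it returns the second quiver. Thus every cluster variable has positive degree, and the ideal they generate lies in no acyclic chart.
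\end{proof}

\subsection{Spheres with an odd number of punctures}

A homomorphism $\A\to\R$ is \textbf{non-negative} or \textbf{positive} if it is so on every cluster variable.

\begin{thm}\label{thm: spheres}
Let $\A$ be the coefficient-free cluster algebra of the sphere with an odd number $p\geq5$ of punctures.
\begin{enumerate}
\item Acyclic cluster charts cover $\Spec\A[\frac12]$, but not $\Spec\A$.
\item Every non-negative map $\A\to\R$ is positive.
\item If $p$ is large enough, $\C\otimes\A$ is not a complete intersection.
\end{enumerate}
\end{thm}

Write $\langle\,,\rangle$ for the determinant on $\C^2$, and put
\[ C:=\{(v,w)\in\C^2\times\C^2:\langle v,w\rangle=0\},\qquad M(v,w):=1+w\langle v,-\rangle. \]
For $c\in C$, the matrix $M(c)$ is unipotent. Let $Y\subseteq C^p$ be the fiber over $-1$ of the map to $SL_2$ given by the product $M_1\cdots M_p$, where $M_i=M(v_i,w_i)$.

\begin{proof}[Proof of (1) and (2)]
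Place the punctures on the equator. Given a decorated hyperbolic structure, lift the northern hemisphere to an ideal polygon. Its decorated vertices are represented by vectors $v_1,\dots,v_p\in\R^2$, with lambda lengths $\langle v_i,v_j\rangle$ for $i<j$. The holonomy around the $i$th puncture is represented by $M_i=M(v_i,w_i)$, where $w_i=\pm h_iv_i$, and $M_1\cdots M_p=\pm1$.

This product is $-1$. Otherwise, the $M_i$ would define a lift of the holonomy to $SL_2(\R)$ with trace $2$ at every puncture. For any lift, the three boundary traces of a hyperbolic pair of pants have negative product \cite[Section 4.3]{Gol09}. Multiply over a decomposition into $p-2$ pairs of pants. The interior traces appear squared and $p-2$ is odd, which is a contradiction.

We thus have a point of $Y$. Taking the trace of $M_1\cdots M_p=-1$ gives
\[ -4=\sum_{k\geq2}\ \sum_{i_1<\dots<i_k}\langle v_{i_1},w_{i_2}\rangle\langle v_{i_2},w_{i_3}\rangle\cdots\langle v_{i_k},w_{i_1}\rangle. \]
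Each factor is, up to a fixed sign, a tagged arc between distinct punctures. So these arcs are relatively prime in $\A[\frac12]$. Cutting along any of them gives a disc, whose quiver is Banff. Together with Theorem \ref{thm: surfaces}, this proves (1).

The kernel of a non-negative map does not contain $2$, so it lies in an acyclic chart. The variables which vanish in the seed of that chart therefore support no directed cycle. By \cite[Lemma 8.6]{Mul13}, a non-negative map which is not positive vanishes on a directed cycle in every seed. This proves (2).
\end{proof}

\begin{lemma}\label{lemma: Y}
The group $SL_2$ acts freely on $Y$, which has codimension $3$ in $C^p$, and $Y/SL_2\simeq\Spec(\C\otimes\A)$.
\end{lemma}
\begin{proof}
At each point of $Y$, two of the $M_i\neq1$ have different fixed lines, since otherwise their product would be unipotent. So the action is free, and the $M_i$ have trivial common centralizer in $\mathfrak{sl}_2$. If the factors with $M_i\neq1$ are varied by conjugation, the image of the derivative of the product is the orthogonal complement of that centralizer. Hence this derivative is surjective, and $Y$ is locally a product of a manifold and copies of $C$. In particular $Y$ is reduced of pure dimension $3p-3$, and the locus where all $M_i\neq1$ is dense.

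That locus is a $(\C^*)^p$-bundle over the variety $W$ of tuples of non-trivial unipotents with product $-1$, which has pure dimension $2p-3$. Project $W$ to its first $p-2$ entries, and let $g$ be their product. The fiber is open in the set of unipotents $M$ with $\tr(gM)=-2$. This set is an irreducible conic when $\tr g\neq\pm2$, and has dimension at most one unless $g=-1$. The condition $g=-1$ has codimension $3$, by the previous paragraph. So the part of $W$ with $\tr g=\pm2$ has dimension less than $2p-3$. It follows that $W$ and $Y$ are irreducible.

The ring $\C[Y]^{SL_2}$ is generated by the determinants of pairs of the vectors $v_i,w_j$. On the points constructed from hyperbolic structures, these are zero or are cluster variables up to sign. This defines a homomorphism $\C[Y]^{SL_2}\to\C\otimes\A$. It is surjective, because each tagged arc is $\pm\langle z,gz'\rangle$, with $z,z'$ among the vectors and $g$ a word in the $M_i^{\pm1}$. Both rings are domains of dimension $3p-6$, so it is an isomorphism.
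\end{proof}

\begin{lemma}\label{lemma: null}
Let $f:S^3\to SU(2)$ have degree $2$. If $p$ is large enough, there is a point $\eta\in Y$ such that the map $\theta\mapsto f(\theta)\eta$ is null-homotopic in $Y$.
\end{lemma}
\begin{proof}
For $c=(v,w)\in C$ and a scalar $s$, write $s*c=(v,sw)$. Then $s\mapsto M(s*c)$ is a one-parameter subgroup. Choose $\xi_1,\xi_2,\xi_3\in C$ with $M(\xi_1)M(\xi_2)M(\xi_3)=-1$, for example from the thrice-punctured sphere. Following the three subgroups in turn, each for time $\frac13$, gives a path $\gamma$ in $SL_2(\C)$ from $1$ to $-1$.

The space of such paths has third homotopy group $\pi_4(SL_2(\C))=\Z/2$. Since $f$ has degree $2$, the family of paths $f(\theta)\gamma f(\theta)^{-1}$ extends to a family $\gamma_\theta$ over the ball $D^4$.

Fix $c_1,c_2,c_3\in C$ such that the $M(c_i)-1$ form a basis of $\mathfrak{sl}_2$. Each $g$ near $1$ is then $M(s_1*c_1)M(s_2*c_2)M(s_3*c_3)$ for unique small $s_i$. Put
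\[ \sigma(g):=(s_1*c_1,s_2*c_2,s_3*c_3)\in C^3. \]
Choose $k$ large, and divide $[0,1]$ into $3k$ equal steps $[t_{j-1},t_j]$. The increments $g_j(\theta)=\gamma_\theta(t_{j-1})^{-1}\gamma_\theta(t_j)$ are near $1$ and have product $-1$. Concatenate the blocks $(0,\sigma(g_j(\theta)))\in C^4$, and pad with zeros. This gives a map $D^4\to Y$ for every $p\geq12k$.

For $\theta\in S^3$, each increment is $M(c)$, where $c=f(\theta)(\frac1k*\xi_i)$ for an index $i$ depending only on $j$. Deform the corresponding block through
\[ \big(s*c,\ \sigma(M((1-s)*c))\big),\qquad 0\leq s\leq1. \]
Its product stays equal to $M(c)$. At either end of this homotopy, the entries of the form $(v,0)$ can be shrunk to zero without changing any matrix. So the block $(0,\sigma(M(c)))$ is deformed to $(c,0,0,0)$. The resulting map on $S^3$ has the form $\theta\mapsto f(\theta)\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: spheres}(3)]
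Let $X=Y/SL_2$, and let $E$ be the associated vector bundle of rank two. As a local complete intersection, $X$ has a virtual tangent bundle $T_X\in K_0(X)$ which is independent of the embedding \cite[B.7.6]{Ful98}. This class is trivial for a complete intersection.

Now $Y$ is cut out of $(\C^2)^{2p}$ by $p$ invariant equations and one equation with values in $SL_2$. Taking account of the quotient,
\[ T_X=2p[E]-p-2[\operatorname{ad}E],\qquad \operatorname{ch}_2(T_X)=(2p-8)\operatorname{ch}_2(E). \]
The null-homotopy of Lemma \ref{lemma: null} descends to a map $S^4\to X$, along which $E$ pulls back to the bundle with clutching function $f$. That bundle has second Chern number $\pm2$. Hence $\operatorname{ch}_2(T_X)\neq0$ in $H^4(X,\mathbb{Q})$.
\end{proof}

\end{document}
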